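\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ab}{\overline{A}}

\title{Perfect triangles and a family of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a set $A$ of five real numbers, we study the surface
\[X_A:\ d_a^2=(x-a)^2+y^2\qquad(a\in A).\]
We prove that, apart from curves lying over the line $y=0$, it contains no rational curves, and its curves of genus one lie over at most nine plane curves. Each of these is the Zariski closure of a diagonal of a right-angled hyperbolic hexagon.

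For $A=\{0,\pm1,\pm3\}$, the rational points with $y\neq0$ describe perfect triangles, meaning triangles with rational sides, medians and area. In this case we find all the curves of genus at most one and show that none of them contains a perfect triangle. Hence no algebraic one-parameter family contains infinitely many perfect triangles. The Bombieri--Lang conjecture, a proof of which has recently been announced, then implies that there are only finitely many perfect triangles up to similarity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A family of surfaces}

Let $A$ be a set of five real numbers, and define a surface in affine $7$-space by
\begin{equation}\label{eq:XA}
X_A:\ d_a^2=(x-a)^2+y^2\qquad(a\in A).
\end{equation}
A real point of $X_A$ consists of a point $(x,y)$ of the plane together with its distances, up to sign, from the five collinear points $(a,0)$. The surface is of general type, so the Bombieri--Lang conjecture confines its rational points to finitely many curves. By Faltings's theorem, only the curves of genus zero or one can hold infinitely many of them. The conjecture does not say what these curves are, and the purpose of this paper is to find them.

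We call a complex curve on $X_A$ \emph{special} if it has geometric genus at most one and does not lie over the line $y=0$. The \emph{bidegree} of a plane curve is the pair of degrees of its equation in the variables $z=x+iy$ and $w=x-iy$. Real lines and circles have bidegree $(1,1)$.

\begin{thm}\label{thm:main}
Every special curve on $X_A$ has genus exactly one. The images of the special curves in the $(x,y)$-plane form a finite, possibly empty, list $Y_1,\dots,Y_r$. Each $Y_j$ has bidegree $(\delta_j,\delta_j)$ for some $\delta_j\geq1$, and
\[\delta_1+\dots+\delta_r\leq 9.\]
\end{thm}

We prove this in Section~\ref{sec:bound}. The number nine counts the diagonals of a hexagon. The upper half-plane can be identified conformally with a right-angled hyperbolic hexagon whose vertices are the points of $A\cup\{\infty\}$, and we show that each $Y_j$ contains $\delta_j$ of its diagonals or more.

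The bound is attained when the hexagon is regular, and in that case it gives a complete classification. We write $X$ for the surface $X_A$ with $A=\{0,\pm1,\pm3\}$.

\begin{thm}\label{thm:classification}
The special curves on $X$ are exactly the curves lying over the line $x=0$, the two circles $(x\pm1)^2+y^2=4$, and the irreducible curve
\[W:\ 16x^2\big((x^2+y^2-3)^2-4x^2\big)^2=9y^2(x^2+y^2+3)^2\big((x^2+y^2+3)^2-32y^2\big).\]
None of them has a rational point with $y\neq0$.
\end{thm}

The proof occupies Section~\ref{sec:regular}.

\subsection{The perfect triangle problem}\label{sec:problem}

A \emph{perfect triangle} is a nondegenerate triangle whose three sides, three medians and area are all rational. It is an old open question whether one exists \cite[D21]{guy}.

This is a rational configuration problem in the sense of Love \cite{love}. Scale a triangle with rational sides so that its vertices are $(-1,0)$, $(1,0)$ and $(x,y)$, and let $d_a$ be the distance from $(x,y)$ to $(a,0)$. Then
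\begin{itemize}
\item the sides are $d_{-1}$, $d_1$ and $2$, and $4x=d_{-1}^2-d_1^2$;
\item the medians are $d_0$, $\frac12d_{-3}$ and $\frac12d_3$;
\item the area is $|y|$.
\end{itemize}
So perfect triangles, up to similarity, correspond to rational points of $X$ with $y\neq0$, with finitely many points for each triangle. The line and the two circles in Theorem~\ref{thm:classification} describe the isosceles triangles. The curve $W$ is a family of scalene triangles which, as far as we know, has not been noticed before.

\begin{thm}\label{thm:perfect}\leavevmode
\begin{enumerate}
\item[(a)] Let $f$ be a nonzero homogeneous polynomial in three variables. Up to similarity, only finitely many perfect triangles have sides $\ell_1,\ell_2,\ell_3$ satisfying $f(\ell_1,\ell_2,\ell_3)=0$.
\item[(b)] If the Bombieri--Lang conjecture holds for $X$ over $\QQ$, then there are only finitely many perfect triangles up to similarity.
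\end{enumerate}
\end{thm}

A proof of the Bombieri--Lang conjecture was announced in December 2026 \cite[Theorem C]{openai}; see also \cite[Theorem 2.1]{desai} for the statement. Granting that result, the conclusion of (b) holds outright. Since the announcement is so recent, we list the conjecture as a hypothesis wherever we use it. Theorems~\ref{thm:main}, \ref{thm:classification} and \ref{thm:perfect}(a) do not depend on it. We do not decide whether a perfect triangle exists.

Over a general number field, the answer is governed by the two elliptic curves
\[E_1:\ v^2=u(u+1)(u+9),\qquad E_2:\ v^2=u(u-3)(u-128).\]

\begin{thm}\label{thm:fields}
Let $k\subset\CC$ be a number field. If $E_1(k)$ or $E_2(k)$ is infinite, then $X$ has infinitely many $k$-points with $y\neq0$. If the Bombieri--Lang conjecture holds for $X$ over $k$, then the converse is also true.
\end{thm}

For example, we will see unconditionally that infinitely many non-similar scalene triangles have sides, medians and area in $\QQ(\sqrt7)$.

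\subsection{Outline}

Section~\ref{sec:prior} reviews earlier work. In Section~\ref{sec:structure} we show that a special curve forces equality in a Riemann--Hurwitz estimate. In Section~\ref{sec:bound} we interpret this equality in terms of hyperbolic metrics and prove Theorem~\ref{thm:main}. Section~\ref{sec:regular} treats the regular hexagon, and Section~\ref{sec:applications} contains the arithmetic applications.

\section{Prior work on related problems}\label{sec:prior}

\subsection{Perfect triangles}

Six of the seven quantities attached to a triangle can be rational in infinitely many ways. Euler gave families with rational sides and medians; for a modern account see \cite{buchholz}. Buchholz and Rathbun \cite{br1,br2} found infinitely many triangles with rational sides, rational area and two rational medians. These are parametrized by elliptic curves and are related to Somos sequences \cite{hone}. Whether the third median can be rational along these particular curves is studied in \cite{bs}. Theorem~\ref{thm:perfect}(a) applies to every curve in the space of triangles. We know of no earlier classification of the curves of low genus on $X$.

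\subsection{Perfect cuboids and rational distances}

For the perfect cuboid surface, curves of low genus have been studied by Stoll and Testa \cite{st}, Freitag and Salvati Manni \cite{fsm}, Garcia-Fritz and Urz\'ua \cite{gfu}, and Bruin, Thomas and V\'arilly-Alvarado \cite{btva}. A recent preprint of Sato, whose results are stated in \cite{asiryan}, completes their classification and deduces from the Bombieri--Lang conjecture that there are finitely many perfect cuboids. Theorems~\ref{thm:classification} and \ref{thm:perfect} are the counterparts of these results for triangles.

Love \cite{love} uses curves of genus one to produce dense sets of points at rational distance from three vertices of a square. For four or more given points the corresponding surface is of general type, as observed by Tao \cite{tao} and worked out in detail by Desai \cite{desai}. That is enough to conclude, under the conjecture, that the solutions are not Zariski dense. To conclude that they are finite in number one must also know the curves of low genus.

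\subsection{B\"uchi's problem}

If $A$ consists of consecutive integers, the quotient of $X_A$ by $y\mapsto-y$ is B\"uchi's surface for five squares. Vojta \cite{vojta} used a symmetric differential to show that B\"uchi's surfaces for eight or more squares contain only trivial curves of genus at most one. The count in Section~\ref{sec:count} is an elementary argument of the same kind, close in spirit to \cite{fsm}, and the coordinates $z,w$ are standard in this subject (see \cite{pasten,desai}).

For six collinear points this count would rule out special curves at once. For five it leaves a case of equality, in which it gives no bound on the degree. The new step is the treatment of that case in Section~\ref{sec:bound}.

\section{The structure of the family}\label{sec:structure}

\subsection{Assumptions and notation}

Curves are irreducible and defined over $\CC$ unless we say otherwise, and genus means geometric genus. Put $\Ab=A\cup\{\infty\}\subset\PP^1(\RR)$. Using the coordinates $(z,w)$, we regard the $(x,y)$-plane as an open subset of $\PP^1\times\PP^1$. The equations \eqref{eq:XA} become
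\[d_a^2=(z-a)(w-a).\]
The line $y=0$ becomes the diagonal $\Delta$ defined by $z=w$, and the real points of the plane are those with $w=\bar z$.

We use Faltings's theorem \cite{faltings} that a curve of genus at least two over a number field $k$ has finitely many $k$-points. For a variety $V$ of general type over $k$, the \emph{Bombieri--Lang conjecture for $V$ over $k$} is the statement that $V(k)$ is not Zariski dense in $V$.

\subsection{Basic properties of $X_A$}

The following is a case of \cite[Theorem 1.4]{desai}. We include the short proof.

\begin{lem}\label{lem:gentype}
The surface $X_A$ is irreducible and of general type.
\end{lem}

\begin{proof}
Valuations along the lines $z=a$ show that the five functions $(z-a)(w-a)$ are independent modulo squares. As the coordinate ring of $X_A$ is free over $\CC[z,w]$, it follows that $X_A$ is irreducible.

Let $\pi:\overline X\to\PP^1\times\PP^1$ be the normalization of $\PP^1\times\PP^1$ in $\CC(X_A)$. It is ramified to order two along the twelve lines $z=a$ and $w=a$ with $a\in\Ab$. Over a point $(a,a)$ it has the local form $d^2=z'w'$, where $z',w'$ are local coordinates. Everywhere else $\overline X$ is smooth, since one takes square roots of at most two independent local coordinates. So $\overline X$ has only ordinary double points, and its canonical class is numerically $\pi^*\mathcal O(-2+3,-2+3)$, which is ample.
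\end{proof}

Let $z,w$ be nonconstant functions on a smooth projective curve $C$. We say that the pair $(z,w)$ is \emph{balanced} if the divisors $z^*(a)$ and $w^*(a)$ are congruent modulo $2$ for every $a\in\Ab$.

\begin{lem}\label{lem:parity}
The pair $(z,w)$ is balanced if and only if each function $(z-a)(w-a)$, $a\in A$, has even order at every point of $C$.
\end{lem}

\begin{proof}
Fix $P\in C$, and let $\nu_a$ be the multiplicity of $P$ in $z^*(a)+w^*(a)$. The order of $(z-a)(w-a)$ at $P$ is $\nu_a-\nu_\infty$. These orders are all even exactly when the six numbers $\nu_a$ have the same parity. At least four of the six are zero, so this means that all are even.
\end{proof}

\subsection{Ramification along a special curve}\label{sec:count}

\begin{prop}\label{prop:equality}
Let $C$ be the smooth projective model of a special curve. Then $C$ has genus one, and $z$ and $w$ have the same degree $e\geq1$ on $C$. Moreover there is a set $N\subset C$ of $2e$ points with the following properties.
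\begin{enumerate}
\item[(a)] We have $z(P)=w(P)$ if and only if $P\in N$. At such a point the common value lies in $\Ab$, and $P$ has multiplicity one in the pullback of $\Delta$.
\item[(b)] Each of $z$ and $w$ is unramified over $\PP^1\setminus\Ab$. Over $\Ab$, each has ramification index $1$ at the points of $N$ and $2$ at all other points.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g\leq1$ be the genus of $C$. Suppose first that $w$ is constant. Then $z$ has some degree $e\geq1$, and $z-a$ is a square for at least four $a\in A$. So $z$ has even ramification indices over five points, counting $\infty$. The Riemann--Hurwitz formula gives $2g-2\geq-2e+\frac52e>0$, a contradiction. By symmetry, $z$ and $w$ are both nonconstant, say of degrees $e$ and $e'$. They are balanced by Lemma~\ref{lem:parity}.

For $a\in\Ab$, let $N_a$ be the set of points with odd multiplicity in $z^*(a)$, or equivalently in $w^*(a)$. Let $N$ be the union of the six disjoint sets $N_a$. Every point of $N$ maps to $\Delta$. Since $C$ does not map into $\Delta$, the pullback of $\Delta$ is an effective divisor of degree $e+e'$, and so
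\begin{equation}\label{eq:upper}
|N|\leq e+e'.
\end{equation}

On the other hand, $z^{-1}(a)$ has at most $|N_a|+\frac12(e-|N_a|)$ points. Equality holds exactly when all multiplicities in $z^*(a)$ are $1$ or $2$. By Riemann--Hurwitz,
\begin{equation}\label{eq:lower}
2g-2\ \geq\ -2e+\sum_{a\in\Ab}\frac{e-|N_a|}{2}\ =\ e-\frac{|N|}2.
\end{equation}
In the same way $2g-2\geq e'-\frac12|N|$. Adding these and using \eqref{eq:upper}, we get
\[0\geq4g-4\geq e+e'-|N|\geq0.\]
So $g=1$ and every inequality above is an equality. In particular $|N|=2e=2e'$. Equality in \eqref{eq:upper} gives (a), and equality in \eqref{eq:lower} and its analogue for $w$ gives (b).
\end{proof}

\section{Upper bound on special curves}\label{sec:bound}

Proposition~\ref{prop:equality} says that $z$ and $w$ are two unramified coverings of one hyperbolic orbifold. We will deduce that the real points of a special curve trace out geodesics. Such a geodesic can reach the real axis only at a point of $\Ab$, and this leaves finitely many possibilities.

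\subsection{A hyperbolic hexagon}

The curve $v^2=\prod_{a\in A}(z-a)$ has genus two, so its universal cover is the unit disc $\DD$. We obtain a holomorphic map $\varpi:\DD\to\PP^1$ which is the quotient by a cocompact Fuchsian group. It has ramification index $2$ at every point over $\Ab$ and is unramified elsewhere. The hyperbolic metric on $\DD$ descends to a real-analytic conformal metric $\mu$ on $\PP^1\setminus\Ab$.

Because $A$ is real, complex conjugation lifts to isometries of $\DD$. The set $\varpi^{-1}(\PP^1(\RR))$ is the union of the axes of those lifts which are reflections. One axis passes through each point over $\PP^1(\RR)\setminus\Ab$, and two perpendicular axes pass through each point over $\Ab$. The axes cut $\DD$ into convex polygons, and $\varpi$ maps the interior of each one isomorphically onto the upper or lower half-plane.

The closed upper half-plane $H\subset\PP^1$, with the metric $\mu$, is therefore a compact convex hyperbolic hexagon with vertex set $\Ab$. By a \emph{diagonal} of $H$ we mean a geodesic segment that joins two vertices and passes through the interior. There are nine diagonals, and so eighteen oriented diagonals.

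We also need a local coordinate at a vertex $a\in\Ab$. Normalize $\varpi$ so that $\varpi(0)=a$ and the real diameter of $\DD$ is one of the axes. The square of the coordinate on $\DD$ descends to a local coordinate $t$ at $a$. In this coordinate complex conjugation is $t\mapsto\bar t$, and
\begin{equation}\label{eq:cone}
\mu=\frac{|dt|}{|t|^{1/2}(1-|t|)}.
\end{equation}
For small $t$, the distance from $a$ is an increasing function of $|t|$, and the rays $\arg t=\text{const}$ are geodesics.

\subsection{Special curves contain diagonals}

Let $C$ and $N$ be as in Proposition~\ref{prop:equality}.

\begin{lem}\label{lem:isometry}
We have $z^*\mu=w^*\mu$ on $C$.
\end{lem}

\begin{proof}
Since $|N|$ is even and positive, there is a connected double cover $C'\to C$ branched exactly at $N$. By Proposition~\ref{prop:equality}(b), both maps $z,w:C'\to\PP^1$ have ramification index exactly $2$ over $\Ab$ and are unramified elsewhere. By \eqref{eq:cone}, each of them pulls $\mu$ back to a smooth conformal metric of curvature $-1$ on all of $C'$. A compact Riemann surface has at most one such metric.
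\end{proof}

\begin{prop}\label{prop:diagonal}
For each $P\in N$ there are an oriented diagonal $\gamma:[0,\ell]\to H$ and a path $\tilde\gamma:[0,\ell]\to C$ starting at $P$ such that
\[z\circ\tilde\gamma=\gamma\qquad\text{and}\qquad w\circ\tilde\gamma=\bar\gamma.\]
\end{prop}

\begin{proof}
Let $a=z(P)=w(P)$, and let $t$ be the coordinate at $a$ chosen above. Both $z$ and $w$ are unramified at $P$, so near $P$ we can write $w=\phi(z)$, with $\phi$ a biholomorphic germ fixing $a$. By Lemma~\ref{lem:isometry}, $\phi$ preserves $\mu$. Hence it preserves the distance from $a$, and therefore $|t|$. So $\phi$ is a rotation $t\mapsto\lambda t$ with $|\lambda|=1$. We have $\lambda\neq1$, because $z\neq w$ on $C$.

Near $P$, the condition $w=\bar z$ now reads $\lambda t=\bar t$. Its solutions form the real line $t\in\lambda^{-1/2}\RR$, which is different from the line $t\in\RR$. One of its two rays is therefore a geodesic that starts at $a$ and enters the interior of $H$. Extend this ray until it first meets the boundary of $H$ again, and call the resulting segment $\gamma:[0,\ell]\to H$.

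The map $z$ is finite, and it is unramified at $P$ and over the interior of $H$. So $\gamma$ lifts to a path $\tilde\gamma:[0,\ell]\to C$ starting at $P$. The paths $w\circ\tilde\gamma$ and $\bar\gamma$ are real-analytic on $(0,\ell)$ and agree near $0$. Hence they agree on $[0,\ell]$.

Let $Q=\tilde\gamma(\ell)$. Since $z(Q)=\gamma(\ell)$ lies in $\PP^1(\RR)$, we have
\[w(Q)=\overline{z(Q)}=z(Q).\]
By Proposition~\ref{prop:equality}(a), this forces $z(Q)\in\Ab$. So $\gamma$ ends at a vertex, and is a diagonal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Special curves have genus one by Proposition~\ref{prop:equality}. Let $Y\subset\PP^1\times\PP^1$ be the image of the smooth projective model $C$ of a special curve. Since $z$ and $w$ have the same positive degree on $C$, the bidegree of $Y$ is $(\delta,\delta)$ for some $\delta\geq1$. Thus $Y\cdot\Delta=2\delta$.

Every local analytic branch of $Y$ at a point of $\Delta$ is the image of a neighbourhood of some $P\in N$. By Proposition~\ref{prop:equality}(a), this branch is smooth and transverse to $\Delta$. So $Y$ has exactly $2\delta$ such branches.

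To each branch, Proposition~\ref{prop:diagonal} attaches an oriented diagonal $\gamma$ for which an initial segment of the path $(\gamma,\bar\gamma)$ lies on the branch. Two different branches, whether of one algebraic curve or of two, cannot share such a segment. So as $Y$ varies, the diagonals attached to the branches are distinct as oriented diagonals. There are only eighteen of these, which gives $\sum_Y2\delta(Y)\leq18$. \qed

\section{The perfect triangle surface}\label{sec:regular}

We now take $A=\{0,\pm1,\pm3\}$ and prove Theorem~\ref{thm:classification}.

\subsection{Isosceles triangles}\label{sec:isosceles}

Over the line $x=0$ we have $d_0=\pm y$, $d_{-1}=\pm d_1$ and $d_{-3}=\pm d_3$. Every curve over this line is therefore isomorphic to the genus one curve
\begin{equation}\label{eq:iso}
d_1^2=y^2+1,\qquad d_3^2=y^2+9.
\end{equation}
It has a nonconstant map to $E_1$, given by $(u,v)=(y^2,yd_1d_3)$.

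Over the circle $(x+1)^2+y^2=4$ we have $y^2=(1-x)(3+x)$ and
\[d_{-1}^2=4,\qquad d_1^2=4(1-x),\qquad d_{-3}^2=4(3+x),\qquad d_3^2=4d_0^2=4(3-2x).\]
A curve over this circle has function field $\CC(\sqrt{1-x},\sqrt{3+x},\sqrt{3-2x})$. This extension of $\CC(x)$ has degree eight and is ramified to order two over four points, so it has genus one. The curve maps nonconstantly to \eqref{eq:iso}, since $y'=d_{-3}/d_1$ satisfies
\[y'^2+1=(4/d_1)^2,\qquad y'^2+9=(4d_0/d_1)^2.\]
The other circle is obtained from $x\mapsto-x$.

\subsection{The curve $W$}\label{sec:W}

Put
\[m=x^2+y^2-3,\qquad n=x^2+y^2+3,\qquad U=x(m^2-4x^2),\]
so that $W$ is defined by
\begin{equation}\label{eq:W}
16U^2=9y^2n^2(n^2-32y^2).
\end{equation}

\begin{prop}\label{prop:W}
The curve $W$ is irreducible of bidegree $(6,6)$, and every curve on $X$ lying over $W$ has genus one.
\end{prop}

\begin{proof}
We first choose coordinates that display the symmetry of the hexagon. Let $\beta=i\sqrt3$, and set
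\[\zeta=\frac{z-\beta}{z+\beta},\qquad\eta=\frac{w+\beta}{w-\beta},\qquad s=\zeta\eta,\qquad\kappa=(z+\beta)(w-\beta).\]
The six points $(a,a)$ with $a\in\Ab$ become the points $(\zeta,\eta)=(\omega,\omega^{-1})$ with $\omega^6=1$. Expanding the four products $(z\pm\beta)(w\pm\beta)$ gives
\[n+2\sqrt3\,y=\kappa,\qquad n-2\sqrt3\,y=\kappa s,\qquad m-2\beta x=\kappa\zeta,\qquad m+2\beta x=\kappa\eta.\]
From these we obtain
\[12\beta U=\kappa^3(\eta^3-\zeta^3),\qquad 192y^2n^2=\kappa^4(s^2-1)^2,\qquad 12(n^2-32y^2)=-\kappa^2q_1(s),\]
where $q_1(s)=5s^2-22s+5$. So \eqref{eq:W} becomes
\begin{equation}\label{eq:Phi}
\Phi(\zeta,\eta):=\zeta^6+\eta^6-R(\zeta\eta)=0,
\end{equation}
where $R$ is the polynomial of degree six defined by
\begin{equation}\label{eq:Rminus}
256(R-2s^3)=27(s^2-1)^2q_1(s).
\end{equation}
With $q_2(s)=15s^2+34s+15$, one checks that
\begin{equation}\label{eq:Rplus}
256(R+2s^3)=(3s^2-10s+3)^2q_2(s).
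\end{equation}
The polynomial $\Phi$ has degree six in each variable and is not divisible by $\zeta$ or $\eta$.

\emph{Irreducibility and genus of $W$.} In the coordinates $(\zeta,s)$, equation \eqref{eq:Phi} says that $T=\zeta^6$ satisfies
\[T^2-R(s)T+s^6=0.\]
By \eqref{eq:Rminus} and \eqref{eq:Rplus}, the discriminant of this quadratic equals $q_1q_2$ times a square. Since $q_1q_2$ has four distinct nonzero roots, the quadratic defines a curve $B$ of genus one, unramified over $s=0$ and $s=\infty$. The function $T$ on $B$ can have zeros and poles only over these two values. As $R(0)\neq0$ and $\deg R=6$, it has a single zero and a single pole, each of order six. So the cover $\zeta^6=T$ of $B$ is unramified.

To see that this cover is connected, we must check that $T$ is neither a square nor a cube in $\CC(B)$. Suppose $T=h^j$ with $j\in\{2,3\}$. The trace $\theta$ of $h$ down to $\CC(s)$ is a polynomial, because $h$ is integral over $\CC[s]$.
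\begin{itemize}
\item If $j=2$, then $h$ has norm $\pm s^3$, and $R\pm2s^3=\theta^2$. This contradicts \eqref{eq:Rminus} and \eqref{eq:Rplus}.
\item If $j=3$, we may multiply $h$ by a cube root of unity so that its norm is $s^2$. Then $R=\theta^3-3s^2\theta$, so $\deg\theta=2$ and $R-2s^3=(\theta+s)^2(\theta-2s)$. By \eqref{eq:Rminus}, $\theta+s$ is a constant multiple of $s^2-1$, and $\theta-2s$ is a constant multiple of $q_1$. The leading and constant coefficients of $\theta$ are then both opposite and equal, which is impossible.
\end{itemize}
So $W$ is irreducible of bidegree $(6,6)$, and its smooth projective model $\widetilde W$ has genus one.

\emph{The pair $(z,w)$ is balanced on $\widetilde W$.} Equation \eqref{eq:Phi} is invariant under $(\zeta,\eta)\mapsto(\omega\zeta,\omega^{-1}\eta)$ for $\omega^6=1$. So it suffices to show that the divisors of zeros of $\zeta-1$ and $\eta-1$ are congruent modulo $2$. We have
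\[256\,\Phi(1,\eta)=(\eta-1)^2(11\eta^2+38\eta+11)^2.\]
Thus the line $\zeta=1$ meets $W$ in three points, each with intersection multiplicity two, and $\partial_\eta\Phi$ vanishes at all three. We also have the identity
\[\zeta\,\partial_\zeta\Phi-\eta\,\partial_\eta\Phi=6(\zeta^6-\eta^6).\]

The roots of $11\eta^2+38\eta+11$ are real and different from $\pm1$. At the corresponding two points the identity gives $\partial_\zeta\Phi\neq0$, so $W$ is smooth there and $\zeta-1$ vanishes to order two. Since $\Phi$ is symmetric, the same description applies to the line $\eta=1$.

At $(1,1)$ the identity shows that $W$ is singular. Both lines meet it there with multiplicity two, so $(1,1)$ is a double point and neither line is tangent. Hence $\zeta-1$ and $\eta-1$ vanish to the same order on each branch through $(1,1)$. This proves the congruence.

By Lemma~\ref{lem:parity}, adjoining the square roots $d_a$ to $\CC(\widetilde W)$ gives an unramified extension. Every curve over $W$ therefore has genus one.
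\end{proof}

We have now found four images of special curves, and their bidegrees $(\delta,\delta)$ have
\[\textstyle\sum\delta=1+1+1+6=9.\]
By Theorem~\ref{thm:main} there are no others. This proves the first assertion of Theorem~\ref{thm:classification}.

\begin{rmk}
The three isosceles curves account for the three long diagonals of the regular hexagon, and $W$ accounts for the six short ones. A short diagonal meets a side at the angle $\arg(2+i)$. This suggests a Hecke correspondence of level five for the arithmetic triangle group of signature $(2,4,6)$, and that is how the equation of $W$ was found. The proof does not use this interpretation.
\end{rmk}

Next we construct a map from $W$ to $E_2$. Let $V=m(m^2-36x^2)$. Then
\[V^2+108U^2=(m^2+12x^2)^3=(n^2-12y^2)^3,\]
so on $W$ we have
\[4V^2=4(n^2-12y^2)^3-243y^2n^2(n^2-32y^2)=(n^2-48y^2)^2(4n^2-3y^2).\]
Together with \eqref{eq:W}, this shows that $\tau=2n/y$ satisfies
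\begin{equation}\label{eq:tau}
\tau^2-128=\left(\frac{8U}{3ny^2}\right)^2,\qquad\tau^2-3=\left(\frac{2V}{y(n^2-48y^2)}\right)^2.
\end{equation}
The function $\tau=4\sqrt3(1+s)/(1-s)$ is nonconstant on $W$. Setting $u=\tau^2$ therefore defines a nonconstant rational map $W\dashrightarrow E_2$ over $\QQ$.

\subsection{Rational points}

\begin{lem}\label{lem:rank}
The groups $E_1(\QQ)$ and $E_2(\QQ)$ are finite.
\end{lem}

\begin{proof}
We use descent by $2$-isogeny \cite[Chapter III]{silvermantate}. For integers $b,c$, let $S(b,c)$ be the set of squarefree divisors $D$ of $c$, of either sign, for which
\[h^2=Dp^4+bp^2q^2+(c/D)q^4\]
has an integer solution with $\gcd(p,q)=1$. The rank $\rho$ of $v^2=u^3+bu^2+cu$ satisfies
\[2^{\rho+2}\leq|S(b,c)|\cdot|S(-2b,b^2-4c)|.\]

For $E_1$ we have $|S(10,9)|\leq4$, so it is enough to show that $S(-20,64)=\{1\}$. Negative $D$ are excluded by sign. Let $D=2$. If $p$ is odd, the right side is $2$ modulo $4$. If $p=2p'$, then $q$ is odd and the right side is $16(2p'^4-5p'^2q^2+2q^4)$. The factor in parentheses is $2$ or $3$ modulo $4$, so it is not a square.

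For $E_2$ we have $S(-131,384)\subseteq\{1,2,3,6\}$ by sign, so it is enough to show that $S(262,5^6)=\{1\}$. The equation can be written
\[(Dp^2+131q^2)^2-Dh^2=2^9\cdot3\,q^4,\]
and $q\neq0$ if $D\neq1$. For $D=-1$ or $5$, the number $D$ is not a square modulo $3$. The left side then has even $3$-adic valuation, while the right side has odd valuation. For $D=-5$, the expression $-5p^4+262p^2q^2-3125q^4$ is $3$ modulo $8$ if $pq$ is even, and $12$ modulo $16$ if $pq$ is odd. In neither case is it a square.
\end{proof}

By the Nagell--Lutz theorem \cite[Chapter II]{silvermantate}, every affine rational point of $E_1$ or $E_2$ consequently has integer coordinates.

Suppose that a special curve has a rational point with $y\neq0$. If the point lies over the line or one of the circles, Section~\ref{sec:isosceles} gives a rational point of \eqref{eq:iso} with $y\neq0$. Then $y^2$ is the $u$-coordinate of a rational point of $E_1$, so $y$ is a nonzero integer. But then $y^2+1$ is not a square.

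If the point lies over $W$, then the denominators in \eqref{eq:tau} are nonzero, because $n>0$ and $48$ is not a square. So $\tau^2$ is the $u$-coordinate of a rational point of $E_2$, and $\tau$ is an integer. Since $\tau^2-3$ is a square we get $\tau^2=4$, and then $\tau^2-128$ is not a square. This completes the proof of Theorem~\ref{thm:classification}. \qed

\section{Applications to rational distance problems}\label{sec:applications}

\subsection{From special curves to rational points}

\begin{lem}\label{lem:faltings}
Let $k\subset\CC$ be a number field containing $A$, and let $Z$ be a proper Zariski closed subset of $X_A$. All but finitely many $k$-points of $Z$ with $y\neq0$ lie on special curves.
\end{lem}

\begin{proof}
The set $Z$ is a finite union of points and curves. A curve with infinitely many $k$-points is the Zariski closure of those points, so it is defined over $k$. By Faltings's theorem it has genus at most one.
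\end{proof}

In particular, the Bombieri--Lang conjecture for $X_A$ over $k$ implies that all but finitely many points of $X_A(k)$ lie over the line $y=0$ or over the curves $Y_j$ of Theorem~\ref{thm:main}. The same holds for points on a circle.

\begin{cor}
Assume the Bombieri--Lang conjecture for surfaces over number fields. Let $P_1,\dots,P_6\in\RR^2$ be distinct points of a circle, with algebraic coordinates. Then all but finitely many of the points at rational distance from every $P_j$ lie on that circle or on one of at most nine other algebraic curves.
\end{cor}

\begin{proof}
Invert in the unit circle centred at $P_6$, and apply a rigid motion with algebraic coefficients so that the images of $P_1,\dots,P_5$ are the points $(a,0)$ for a set $A$. Let $k\subset\RR$ be a number field containing these coefficients, the coordinates of the $P_j$, and the distances $|P_jP_6|$.

Let $P\neq P_6$ be at rational distance from every $P_j$. Subtracting the equations for the squared distances gives linear equations which show that $P\in k^2$. After the inversion, the distance from $P$ to $P_j$ becomes $|PP_j|/(|PP_6|\,|P_jP_6|)\in k$. So $P$ gives a point of $X_A(k)$, and Lemma~\ref{lem:faltings} and Theorem~\ref{thm:main} apply.
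\end{proof}

\subsection{Application to perfect triangles}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
By Theorem~\ref{thm:classification} and Lemma~\ref{lem:faltings}, a proper closed subset $Z\subset X$ contains only finitely many rational points with $y\neq0$. By Section~\ref{sec:problem}, every perfect triangle is represented by such a point of $X$.

For (a), let $Z$ be defined by $f(d_{-1},d_1,2)=0$. This is a proper subset because $d_{-1}$ and $d_1$ are algebraically independent on $X$. For (b), let $Z$ be the Zariski closure of $X(\QQ)$. The conjecture applies to $X$ by Lemma~\ref{lem:gentype}.
\end{proof}

\subsection{Other number fields}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
By Sections~\ref{sec:isosceles} and \ref{sec:W}, each special curve on $X$ maps nonconstantly to $E_1$ or $E_2$ by formulas with rational coefficients. If $E_1(k)$ and $E_2(k)$ are finite, the special curves therefore have finitely many $k$-points. The second assertion now follows from Lemma~\ref{lem:faltings}.

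For the first assertion, it suffices to find special curves whose smooth models are elliptic curves over $\QQ$ isogenous to $E_1$ and $E_2$. The curve \eqref{eq:iso} has the smooth rational point $(y,d_1,d_3)=(0,1,3)$ and maps nonconstantly to $E_1$, so it is isogenous to $E_1$.

For $E_2$, note that the lowest terms of \eqref{eq:W} at the origin are $81(16x^2-9y^2)$. By Hensel's lemma, $W$ has a branch $y=\frac43x+\cdots\in\QQ[[x]]$. Along this branch,
\[x^2+y^2=\left(\tfrac53x\right)^2(1+\cdots),\qquad(x-a)^2+y^2=a^2(1+\cdots)\quad(a\neq0).\]
All five expressions are squares in $\QQ[[x]]$, so the branch lifts to $X$. Its Zariski closure is a curve over $\QQ$ whose function field embeds in $\QQ((x))$. The smooth model of this curve is thus geometrically irreducible and has a rational point. It has genus one by Proposition~\ref{prop:W}, and it maps nonconstantly to $E_2$ over $\QQ$. Hence it is isogenous to $E_2$.
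\end{proof}

\begin{cor}
There are infinitely many non-similar scalene triangles whose sides, medians and area lie in $\QQ(\sqrt7)$.
\end{cor}

\begin{proof}
The quadratic twist $v^2=u(u-21)(u-896)$ of $E_2$ by $7$ has the point $(14,294)$. Its double has $u=9025/9$, so it has infinite order by the Nagell--Lutz theorem. Thus $E_2(\QQ(\sqrt7))$ is infinite, and the previous proof gives infinitely many points of $X(\QQ(\sqrt7))$ over $W$. These points are real, and only finitely many of them lie over the line $y=0$ or the three isosceles curves.
\end{proof}

\begin{rmk}
Our argument depends on the exact agreement between the bounds \eqref{eq:upper} and \eqref{eq:lower}. For the square four-distance problem \cite[D19]{guy}, and for triangles with rational sides, rational area and two rational medians, there are five branch points instead of six. The two bounds no longer meet, and the method does not classify the curves of low genus on those surfaces.
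\end{rmk}

\end{document}
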